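\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}

\newcommand{\hatb}{\hat{\beta}}
\newcommand{\by}{\underline{y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A Short Proof that Completion Times Do Not Identify Present Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does finishing a task late reveal present bias? Heidhues and Strack showed that it does not: whatever the discount parameters of a sophisticated or fully naive quasi-hyperbolic agent, some stationary payoff distribution generates any given non-decreasing profile of stopping probabilities in $(0,1)$. They use a different argument for each type of agent. This note gives one short argument for both. Once the observed probabilities are substituted into the agent's recursion, her cutoffs can be obtained as the limit of a bounded monotone sequence. The proof uses no fixed-point theorem and no comparative statics of continuation values, and it removes the restrictions on the discount factor and the penalty in the naive case. Changing one step extends the result to every degree of partial naivete.
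\end{abstract}

\section{Introduction}

Many people put off chores until a deadline is upon them. Present bias is a leading explanation \citep{laibson,or99,or01}, but a time-consistent person also waits if tomorrow may offer a better opportunity. \citet{hs19,hs21} prove that an analyst who sees only completion times cannot tell these motives apart, even if she knows that payoffs are independent and identically distributed. Their main result is that every non-decreasing profile of stopping probabilities in $(0,1)$ is compatible with any given discount parameters, provided the agent is sophisticated or fully naive.\footnote{These are Theorems 2 and 3 of \citet{hs19}. All numbering and all comparisons of proofs refer to that version. The published article covers the same two types of agent. In related work, \citet{hos} study identification with forgetting and with a series of deadlines.}

Their proof has two separate parts. For the sophisticate, they place mass points at the continuation values, solve a linear difference equation, and estimate the increments of its solution. For the naive agent, they apply Tarski's theorem to a map that sends conjectured cutoffs to a distribution and then solves the stopping problem under that distribution. This requires a theorem that continuation values fall over time, a strict version of that theorem, and a lemma that they rise with first-order improvements in payoffs. The last property fails for sophisticates, as their Example 4 shows.

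This note proves both cases at once and needs none of these auxiliary results. Section \ref{sec:setup} describes the model and Section \ref{sec:example} gives a numerical instance. Section \ref{sec:cutoffs} writes the value of waiting as an expected maximum plus a correction that involves the predicted probability of waiting next period. That probability is the only obstacle to monotonicity. A naive agent gives it weight zero, and for a sophisticate it must equal the probability in the data. In both cases, then, it can be replaced by a known constant. Section \ref{sec:main} uses this observation to obtain the theorem, and then extends it to partial naivete, a case Heidhues and Strack leave open. Section \ref{sec:discussion} concludes.

Several ingredients are borrowed. The recursion, its rewriting in terms of a maximum, and the idea of spreading probability uniformly between conjectured cutoffs and seeking a fixed point all come from \citet{hs19}. Substituting observed choice probabilities into a value recursion goes back to \citet{hm}, and \citet{adi} do so for sophisticated present-biased agents with a known shock distribution. Iterating a continuous monotone map from the least point of its domain is a classical device. The contribution here is to combine these so that the case distinction and the supporting theory become unnecessary.

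\section{Setup}
\label{sec:setup}

The model is that of \citet{hs19}. An agent may complete a task once, in one of the periods $1,\ldots,T$. In period $t$ she observes the payoff $y_t$ from completing it immediately. Payoffs are independent draws from a distribution $F$ that she knows. If she never completes the task, she receives the penalty $\by/(\beta\delta)$ in period $T+1$, where $\by\in\RR$.\footnote{A mandatory task, $\by=-\infty$, forces $p_T=1$. It is therefore outside the hypotheses of the theorems, both here and in the original.} All other flow utilities $u_s$ are zero.

The parameters are $(\delta,\beta,\hatb)\in(0,1]^3$. Self $t$ maximizes the expectation of
\[
u_t+\beta\sum_{s=t+1}^{T+1}\delta^{s-t}u_s ,
\]
and imagines that each later self maximizes the corresponding expression with $\hatb$ in place of $\beta$. She is \emph{sophisticated} if $\hatb=\beta$ and \emph{fully naive} if $\hatb=1$. A \emph{perception-perfect equilibrium} gives each actual and each imagined self a rule, possibly history-dependent, that is optimal when later selves follow their imagined rules. Heidhues and Strack let indifferent selves wait. Here ties may be broken in that or any other way.

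The analyst observes the \emph{stopping probabilities}: $p_t$ is the probability that the task is completed in period $t$, given that it was not completed earlier.

\section{An Example of Observational Equivalence}
\label{sec:example}

\begin{example}
Let $T=3$, $\delta=1$ and $\by=0$, and write $v_t$ for Self $t$'s value of waiting, so that $v_3=0$. Suppose a time-consistent agent's payoff is uniform on one of the intervals $(11,26)$, $(8,11)$, $(0,8)$, $(-26,0)$, each chosen with probability $1/4$. Then
\[
v_2=\tfrac14(18.5+9.5+4)=8,\qquad v_1=\tfrac14(18.5+9.5)+\tfrac12\cdot 8=11 .
\]
For a sophisticate with $\beta=1/2$, use the intervals $(23,178)$, $(16,23)$, $(0,16)$, $(-178,0)$ instead. Then
\[
v_2=\tfrac18(100.5+19.5+8)=16,\qquad v_1=\tfrac18(100.5+19.5)+\tfrac12\cdot 16=23 .
\]
Both agents stop with probabilities $(1/4,1/2,3/4)$.
\end{example}

For each agent, the values of waiting coincide with the points where the intervals meet. The general construction finds intervals with this property.

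\section{Preliminary Analysis: Equilibrium Cutoffs}
\label{sec:cutoffs}

The only fact needed about equilibrium is the following form of the recursion of Heidhues and Strack. Its proof is included for completeness.

\begin{lemma}[Cutoffs]\label{lem:cutoffs}
Let $F$ be atomless with bounded support, and let $y\sim F$. Define $v_T=\by$ and, for $t=T,\ldots,2$,
\begin{equation}\label{eq:rec}
v_{t-1}=\delta\,\EE\max\{\beta y,\hatb v_t\}+\delta(1-\hatb)\,\PP[\beta y\le\hatb v_t]\,v_t .
\end{equation}
A perception-perfect equilibrium exists, and in every such equilibrium the stopping probability in period $t$ is $1-F(v_t)$.
\end{lemma}

\begin{proof}
We show by backward induction that Self $t$ values waiting at $v_t$ after every history. This holds for $t=T$. If it holds for $t$, the imagined Self $t$ values waiting at $\hatb v_t/\beta$, because she has the same forecast and weights the future by $\hatb$ instead of $\beta$. Apart from ties, which have probability zero, optimality therefore means that the actual Self $t$ stops exactly when $y_t>v_t$ and the imagined one exactly when $\beta y_t>\hatb v_t$. As $y_t$ is independent of the past, Self $t-1$ values waiting at
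\[
\delta\,\EE\big[\beta y\,\ind{\beta y>\hatb v_t}+v_t\,\ind{\beta y\le\hatb v_t}\big].
\]
Splitting the payoff $v_t$ into $\hatb v_t+(1-\hatb)v_t$ gives \eqref{eq:rec}. Thus the equilibria are exactly these cutoff rules, with ties broken arbitrarily.
\end{proof}

\section{Stopping Probabilities Do Not Reveal Time Preferences}
\label{sec:main}

Say that $F$ \emph{rationalizes} $p=(p_1,\ldots,p_T)$ if, under $F$, a perception-perfect equilibrium exists and every such equilibrium has stopping probabilities $p$.

\subsection{Sophisticated and Fully Naive Case}

\begin{theorem}[Non-identifiability]\label{thm:main}
Let $(\delta,\beta)\in(0,1]^2$, $\hatb\in\{\beta,1\}$ and $\by\in\RR$. Every profile $0<p_1\le\cdots\le p_T<1$ is rationalized by a distribution with bounded support and a piecewise constant density.
\end{theorem}

This contains Theorems 2 and 3 of \citet{hs19}. For the sophisticate it adds a density, so that tie-breaking plays no role. For the naive agent it drops the assumptions $\delta<1$ and $\by<0$.

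The proof, given in the Appendix, spreads probability $p_{t+1}-p_t$ uniformly between conjectured cutoffs $x_{t+1}$ and $x_t$, and replaces the probability in \eqref{eq:rec} by $1-p_t$. Step 1 solves the resulting monotone system by iteration. Step 2 shows that the solution is strictly decreasing. This is easy because a high upper end of the support makes every cutoff before the deadline positive. Step 3 checks that the replacement was correct, so that the conjectured cutoffs are the true ones.

\subsection{Partially Naive Case}

Beliefs matter in this argument only because they make the probability in \eqref{eq:rec} known or irrelevant, and because $\beta\le\hatb$ shortens one bound. For other beliefs that probability can be treated as a further unknown. Monotone iteration then gives way to Kakutani's theorem, while the construction stays the same.

\begin{theorem}[Arbitrary Beliefs]\label{thm:partial}
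The conclusion of Theorem \ref{thm:main} holds for all $(\delta,\beta,\hatb)\in(0,1]^3$ and $\by\in\RR$.
\end{theorem}

I know of no earlier proof of this extension. It is not used in the proof of Theorem \ref{thm:main}.

\section{Discussion}
\label{sec:discussion}

Better payoffs can hurt a sophisticate because they change how often her later selves stop. This is why the original monotonicity argument is confined to agents who believe themselves time-consistent. An analyst who is fitting data, however, already knows how often those selves stop. Holding these frequencies at their observed values restores monotonicity. The intermediate iterates need not be anyone's continuation values, so no general properties of continuation values have to be established.

By Theorem \ref{thm:partial}, a non-decreasing profile of stopping probabilities in $(0,1)$ excludes no triple $(\delta,\beta,\hatb)$, even when the penalty is known. Conclusions about partial naivete, like conclusions about present bias, must rest on restrictions on $F$ or on additional data.

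\section*{Appendix}

\noindent{\bf Proof of Theorem \ref{thm:main}:}
Put $a=|\by|$ and fix $H>a$ so large that
\[
\delta\big(\beta p_1(H-a)/2-a\big)>a .
\]
Let $B=[-a,H]^{T-1}$, a single point if $T=1$. Extend each $x=(x_1,\ldots,x_{T-1})\in B$ by
\[
x_0=H,\qquad x_T=\by,\qquad x_{T+1}=-H .
\]
Take independent random variables $U$ and $S$, where $U$ is uniform on $(0,1)$ and $S\in\{0,\ldots,T\}$ satisfies $\PP[S<t]=p_t$ for $t=1,\ldots,T$. For $1\le t\le T$ and $q\in[0,1]$ define
\[
Y_x=(1-U)\,x_S+U\,x_{S+1},\qquad
G_t(x,q)=\delta\,\EE\max\{\beta Y_x,\hatb x_t\}+\delta(1-\hatb)\,q\,x_t .
\]
Set $q_t=1-p_t$.

\medskip
\noindent\textsl{Step 1: There is an $x\in B$ with}
\begin{equation}\label{eq:fix}
x_{t-1}=G_t(x,q_t)\qquad\text{for } t=2,\ldots,T .
\end{equation}
First, for all $x\in B$ and $1\le t\le T$,
\begin{equation}\label{eq:bounds}
a<G_t(x,q_t)\le H .
\end{equation}
The upper bound holds because $Y_x,x_t\le H$ and $\beta\le\hatb$, so the maximum is at most $\hatb H$. For the lower bound, the event $S=0$ has probability $p_1$, and on it the maximum is at least $\beta Y_x$, whose conditional mean is at least $\beta(H-a)/2$. Elsewhere the maximum is at least $-\hatb a$. Hence $G_t(x,q_t)\ge\delta\big(\beta p_1(H-a)/2-\hatb a-(1-\hatb)a\big)>a$.

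So $x\mapsto\big(G_2(x,q_2),\ldots,G_T(x,q_T)\big)$ maps $B$ into itself. This map is continuous and non-decreasing in each coordinate. Its iterates from $(-a,\ldots,-a)$ are therefore non-decreasing and bounded, and their limit satisfies \eqref{eq:fix}.

\medskip
\noindent\textsl{Step 2: This solution satisfies $x_0>x_1>\cdots>x_{T+1}$.}
By \eqref{eq:fix} and \eqref{eq:bounds}, all of $x_0,\ldots,x_{T-1}$ exceed $a$. In particular, $x_{T-1}>x_T>x_{T+1}$. Suppose that $x_t>x_{t+1}$ for some $1\le t\le T-1$. Since $x_t>0$ and $q_t\ge q_{t+1}\ge0$,
\[
q_tx_t\ge q_{t+1}x_{t+1}
\qquad\text{and}\qquad
\max\{\beta Y_x,\hatb x_t\}\ge\max\{\beta Y_x,\hatb x_{t+1}\}.
\]
The second inequality is strict when $Y_x<0$. This event has positive probability, because $\PP[S=T]=1-p_T>0$ and, given $S=T$, the variable $Y_x$ is uniform on $(-H,\by)$. Therefore
\[
x_{t-1}\ge G_t(x,q_t)>G_{t+1}(x,q_{t+1})=x_t ,
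\]
where the first inequality follows from \eqref{eq:fix} if $t\ge2$ and from \eqref{eq:bounds} if $t=1$. Backward induction gives the claim.

\medskip
\noindent\textsl{Step 3: The distribution $F$ of $Y_x$ rationalizes $p$.}
By Step 2, given $S=s$ the variable $Y_x$ is uniform on the non-empty interval $(x_{s+1},x_s)$. So $F$ has bounded support and a piecewise constant density, and $Y_x>x_t$ exactly when $S<t$. That is,
\begin{equation}\label{eq:match}
1-F(x_t)=p_t\qquad\text{for } t=1,\ldots,T .
\end{equation}
Moreover,
\begin{equation}\label{eq:freeze}
(1-\hatb)\,q_t=(1-\hatb)\,\PP[\beta Y_x\le\hatb x_t].
\end{equation}
Indeed, both sides vanish if $\hatb=1$, and if $\hatb=\beta$ the probability equals $F(x_t)=q_t$. By \eqref{eq:freeze}, the system \eqref{eq:fix} is the recursion \eqref{eq:rec}. As $x_T=\by$, it follows that $v_t=x_t$ for $t=1,\ldots,T$. Lemma \ref{lem:cutoffs} and \eqref{eq:match} complete the proof.\qed

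\bigskip
\noindent{\bf Proof of Theorem \ref{thm:partial}:}
We use the theorem of \citet{kakutani}: a correspondence from a non-empty compact convex subset of a Euclidean space to itself has a fixed point if its graph is closed and its values are non-empty and convex. Keep $a,H,B,Y_x$ and $G_t$ as above, and define
\[
I_t(x)=\big[\,\PP[\beta Y_x<\hatb x_t],\ \PP[\beta Y_x\le\hatb x_t]\,\big],
\qquad
\Gamma(x)=\prod_{t=2}^T\{G_t(x,q):q\in I_t(x)\}.
\]

The bounds \eqref{eq:bounds} hold for every $q_t\in I_t(x)$. The proof of the lower bound is unchanged. For the upper bound, let $r=\PP[\beta Y_x\le\hatb x_t]$. The expected maximum is at most $r\hatb H+(1-r)H$, and $q_tx_t\le rH$, so $G_t(x,q_t)\le\delta H\le H$. Thus $\Gamma(x)$ is a non-empty product of intervals contained in $B$.

If $x^n\to x$, then $Y_{x^n}\to Y_x$ pointwise, and Fatou's lemma gives
\[
\PP[\beta Y_x<\hatb x_t]\le\liminf_n\PP[\beta Y_{x^n}<\hatb x^n_t],
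\qquad
\limsup_n\PP[\beta Y_{x^n}\le\hatb x^n_t]\le\PP[\beta Y_x\le\hatb x_t].
\]
So every sequence $q^n\in I_t(x^n)$ has a subsequence converging to a point of $I_t(x)$. Since $G_t$ is jointly continuous, $\Gamma$ has a closed graph. Kakutani's theorem yields $x\in B$ and $q_t\in I_t(x)$, $t=2,\ldots,T$, that satisfy \eqref{eq:fix}. Choose any $q_1\in I_1(x)$.

Step 2 above uses the inequality $q_t\ge q_{t+1}$ only when $x_t>x_{t+1}$ is already known. In that case
\[
q_t\ge\PP[\beta Y_x<\hatb x_t]\ge\PP[\beta Y_x\le\hatb x_{t+1}]\ge q_{t+1},
\]
so Step 2 applies. As in Step 3, $Y_x$ then has a piecewise constant density and \eqref{eq:match} holds. Each $I_t(x)$ is consequently a single point, which gives \eqref{eq:freeze}. The rest of Step 3 is unchanged.\qed

\end{document}
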